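\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title{Heights of K-semistable Fano varieties, torus actions and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreasson and Berman conjectured that projective space has the largest height among all K-semistable arithmetic Fano varieties. We prove the conjectured inequality, in every dimension and for every integral model, when the Fano variety or its K-polystable degeneration has a torus action of complexity at most one. More generally, the result holds for all Fano varieties that specially degenerate to a K-semistable arrangement variety. The torus need not act on the model or preserve the metric. The proof symmetrizes the arithmetic data at all places at once. It uses Berndtsson's convexity theorem at the Archimedean places and the integrality of Wronskians at the finite places.
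\end{abstract}
\maketitle

\section{Introduction}

Let $\cX$ be an arithmetic Fano variety of relative dimension $n\geq1$ over the integers of a number field $F$. Denote by $X$ its generic fiber and set $\vol(X):=(-K_X)^n/n!$. At each Archimedean place endow $-K_X$ with a continuous metric $\phi$ with positive curvature current. We assume that $\phi$ is \emph{volume-normalized}, i.e.\ that the measure $e^{-\phi}$ has mass one. The corresponding \emph{height} is
\[
h(\cX,\phi):=(\overline{-\cK_{\cX}})^{n+1}/[F:\Q].
\]
By a theorem of Fujita \cite{fu1}, $\PP^n$ has the largest volume among K-semistable Fano varieties. Andreasson and Berman \cite[Conj.~1.1]{ab1} conjectured the arithmetic counterpart: if $X$ is K-semistable, then
\begin{equation}\label{eq:conj}
h(\cX,\phi)\leq\frac12(n+1)^{n+1}\kappa_n,\qquad
\kappa_n:=(n+1)\sum_{i=1}^n\frac1i-n+\log\frac{\pi^n}{n!}.
\end{equation}
The bound is the height of $\PP^n_\Z$ with the volume-normalized Fubini--Study metric.

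We prove \eqref{eq:conj} when $X$, or a degeneration of $X$, carries enough commuting vector fields. Loosely speaking, an \emph{arrangement variety} is a variety with a torus action whose quotient is a projective space, such that the special orbits lie over hyperplanes (Definition \ref{def:arr}). Every Fano variety with an effective action of a torus of dimension at least $n-1$ is of this type. So are the smooth quadrics and the hypersurfaces $\sum x_iy_i^b=0$ in $\PP^a\times\PP^a$; see \cite{hhw,ca}. All geometric hypotheses below are understood over $\bar F$.

\begin{thm}\label{thm:main}
Assume that $X$ admits a special test configuration, possibly trivial, whose central fiber is a K-semistable arrangement variety. Then \eqref{eq:conj} holds, and it is strict unless $X_{\bar F}\simeq\PP^n$. In particular, this is the case if $X$ is K-semistable and a torus of dimension $n-1$ acts effectively on $X$ or on its K-polystable degeneration.
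\end{thm}

Nothing is assumed about the reductions of $\cX$, and neither the action nor the degeneration has to extend to $\cX$. The theorem is deduced from the following inequality of Santal\'o type.

\begin{thm}\label{thm:santalo}
Under the assumption of Theorem \ref{thm:main},
\begin{equation}\label{eq:santalo}
\frac{h(\cX,\phi)}{(n+1)!}\leq\frac12\vol(X)\log\frac{(2\pi^2)^n}{\vol(X)}.
\end{equation}
\end{thm}

The deduction uses the gap below the largest volume of a K-semistable Fano variety. For non-singular $X$ this is a theorem of Li and Miao \cite{lm}. For singular $X$ it follows from the gap theorem for normalized volumes, which for $n\geq4$ we take from the recent preprint \cite{odp}. Theorem \ref{thm:santalo} does not depend on these results.

The main difficulty is that an arbitrary model has no symmetry. At an Archimedean place, replacing sections by their initial terms along a degeneration preserves determinants and increases the mass of the associated measure. This follows from Berndtsson's convexity theorem, whose proof is not available at a finite place. We use instead that the integral anti-pluricanonical sections are closed under taking Wronskians, which are Slater determinants with all points collapsed to one. This property survives the passage to initial terms. A localization argument then produces, at each finite place, a single point at which Hadamard's inequality holds for polynomials of all degrees. The resulting local bounds have explicit correction terms, which cancel by the product formula.

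\subsection{Relations to earlier work and to Gibbs stability}

The bound \eqref{eq:santalo} was proved in \cite{ab1} for the canonical model of a toric variety, using the functional Santal\'o inequality. Together with \cite{lm}, this settles the conjecture for such models. In \cite{ab2} the conjecture was proved for diagonal hypersurfaces in $\PP^{n+1}_\Z$, by way of a logarithmic version for hyperplane arrangements on $\PP^n_\Z$. We borrow two ideas from these papers: the use of the Santal\'o inequality, and the reduction of weighted arrangements to toric ones by convexity. The numerical conditions in Section \ref{sec:arr} are of the kind found in \cite{fu3} for arrangements and in \cite{is} in complexity one. Initial terms are used to compute determinants in \cite{wn,yu}, and our monotonicity argument is modeled on \cite{bl}.

The conjecture is closely tied to Berman's probabilistic approach to K\"ahler--Einstein metrics, where heights are compared with integrals of Slater determinants \cite{be2}. It is shown in \cite{be1} that Gibbs stability, which expresses the finiteness of these integrals, rules out holomorphic vector fields. The quantized Ding functional used in \cite[Section 4]{be1} still makes sense in the presence of vector fields, and Proposition \ref{prop:arch} is an explicit asymptotic lower bound for it.

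We do not prove the conjecture in full. The method gives nothing for K-stable varieties, and we do not determine the models of $\PP^n$ for which equality holds.

\section{Wronskians and special degenerations}

\subsection{Setup}

\subsubsection{Arithmetic Fano varieties}
A Fano variety is assumed to be geometrically integral with klt singularities. An arithmetic Fano variety is an integral projective flat $\cO_F$-scheme $\cX$ with Fano generic fiber, which is $S_2$ and Gorenstein in codimension one, such that the relative anti-canonical divisor $-\cK_\cX$ is $\Q$-Cartier and relatively ample. Set
\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k:=H^0(X,-kK_X),\qquad N_k:=\dim R_k.
\]
We freely replace $F$ by finite extensions, and assume that it has no real places.

\subsubsection{Arithmetic degrees}
For a place $w$ of $F$, let $|\cdot|_w$ extend the standard absolute value on $\Q$, and set $n_w:=[F_w:\Q_w]/[F:\Q]$. An $\cO_F$-lattice $\Lambda_k\subset R_k$, together with Hermitian norms $H_k$ at the Archimedean places, defines a norm on $\det R_k$ at each place. For any non-zero $\mathbf e\in\det R_k$,
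\[
\widehat{\deg}(\Lambda_k,H_k):=-\sum_w n_w\log\|\mathbf e\|_w.
\]
This number is independent of $\mathbf e$ and invariant under extension of $F$.

\subsubsection{Metrics and measures}
As in \cite{ab1}, a metric $\phi$ on $-K_X$ induces the measure $e^{-\phi}$, whose density with respect to Lebesgue measure in holomorphic coordinates is $\|\partial_1\wedge\dots\wedge\partial_n\|^2$. Whenever Hermitian norms on $R_k$ are involved, $k$ runs through the sufficiently large factorials. If $(s_i)$ is an orthonormal basis for $H_k$, set
\[
Z(H_k):=\int_{X(\C)}\Big(\sum_i|s_i|^2\Big)^{-1/k}.
\]
The sequence $(H_k)$ is \emph{tame} if, for each finite set of homogeneous elements of $R$ of positive degree, there is a constant $C$ such that each monomial in these elements which lies in $R_k$ has norm at most $C^k$.

We use Berndtsson's theorem in the following form \cite{bern}, \cite[Appendix C]{bbegz}. Let $(X,B)$ be a klt log Fano pair. Let $\phi_\tau$ be continuous metrics on $-(K_X+B)$ which depend only on $|\tau|$ and are jointly plurisubharmonic on $X\times\C^*$. Then minus the logarithm of the total mass of the associated measure on $X$ is convex in $\log|\tau|$.

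\subsection{Wronskian orders}

Let $Q\geq0$ and $M=\binom{n+Q}{n}$. Given $s_1,\dots,s_M\in R_k$, write locally $s_i=f_i\theta^k$ with $\theta=\partial_1\wedge\dots\wedge\partial_n$. Their \emph{Wronskian} is
\[
W(s_1,\dots,s_M):=\det\Big(\frac{\partial^\alpha f_i}{\alpha!}\Big)_{i\leq M,\ |\alpha|\leq Q}\ \theta^{\,kM-QM/(n+1)}.
\]
This is the exterior product of the $Q$-jets of the $s_i$. Hence it is independent of the coordinates and, by normality, defines an element of $R$.

\begin{defn}
A \emph{Wronskian order} is a graded $\cO_F$-subalgebra $\Lambda\subset R$ that spans $R$, is closed under Wronskians, and is contained in an $\cO_F$-algebra generated by finitely many homogeneous elements of $R$ of positive degree. It is \emph{metrized} if each Archimedean place is given a tame sequence $(H_k)$ with $Z(H_k)\geq1$. Its \emph{slope} is then
\[
\mu(\Lambda,H):=\limsup_k\frac{\widehat{\deg}(\Lambda_k,H_k)}{kN_k}.
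\]
\end{defn}

\begin{lem}\label{lem:order}
After a finite extension of $F$ there is a metrized Wronskian order with $H^0(\cX,-k\cK_\cX)\subset\Lambda_k$ for all sufficiently divisible $k$ and
\[
\vol(X)\,\mu(\Lambda,H)\geq h(\cX,\phi)/(n+1)!.
\]
\end{lem}

\begin{proof}
Apply the reduced fiber theorem \cite{blr} at the finitely many bad primes. After a finite extension, the normalized base change $\pi:\cX'\to\cX$ has geometrically reduced fibers. Its smooth locus $\mathcal U$ over $\cO_F$ then has complement of codimension at least two. Set $\Lambda_k:=H^0(\mathcal U,-kK_{\mathcal U/\cO_F})$. Divided derivatives in \'etale coordinates preserve $\cO_{\mathcal U}$, so $\Lambda$ is closed under Wronskians.

On the Gorenstein locus the dualizing sheaf commutes with base change. Hence $\pi^*\cK_\cX-K_{\cX'/\cO_F}$ is the conductor, which is effective and vertical. Effectivity gives the stated inclusion. Verticality gives an integer $a\neq0$ such that $a^k\Lambda_k$ lies, for all $k$, in the finitely generated section ring of $-\pi^*\cK_\cX$. Thus $\Lambda$ is a Wronskian order.

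By John's theorem there are Hermitian norms with
\[
\|s\|_{\sup}\leq\|s\|_{H_k}\leq\sqrt{2N_k}\,\|s\|_{\sup},
\]
where the sup-norm is defined by $k\phi$. They are tame. An orthonormal basis satisfies $\sum|s_i|^2e^{-k\phi}\leq1$, so $Z(H_k)\geq1$. Finally, the arithmetic Hilbert--Samuel theorem \cite{zh,ab1} says that the degree of $H^0(\cX,-k\cK_\cX)$ for these norms is $h(\cX,\phi)k^{n+1}/(n+1)!+o(k^{n+1})$. Enlarging the lattice increases the degree.
\end{proof}

\subsection{Passing to the central fiber}

\begin{prop}\label{prop:deg}
Let $X_0$ be the central fiber of a special test configuration of a Fano variety $X$, and let $T$ be a split torus acting on $X_0$, all defined over $F$. Any metrized Wronskian order on $X$ induces one on $X_0$ with the same slope. The latter may be taken to be $T$-graded: the lattices are direct sums of their weight spaces, and distinct weight spaces are orthogonal.
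\end{prop}

\begin{proof}
Let $\tau:\cY\to\mathbb A^1$ be the test configuration, and use the canonical lift of the action to $-K_{\cY/\mathbb A^1}$. Denote by $\cF^\lambda R_k$ the space of sections whose invariant extension is divisible by $\tau^\lambda$. Since $\cY$ is klt, the sheaves $\cO(-kK_\cY)$ are Cohen--Macaulay \cite[Cor.~5.25]{km}, and they have no higher cohomology by Kawamata--Viehweg vanishing. Hence $\operatorname{gr}_\cF R$ is the anti-canonical ring of $X_0$.

Give each $\cF^\lambda R_k/\cF^{\lambda+1}R_k$ the subquotient lattice and norms, and take orthogonal direct sums. Call the result $(\Lambda^0,H^0)$. The determinant lines are isometric at every place, so the degrees are unchanged. Initial terms are multiplicative and have no larger norm than the original sections, so $(H_k^0)$ is tame.

\emph{Step 1: $\Lambda^0$ is a Wronskian order.}
The fiberwise Wronskian is defined where $\tau$ is smooth, and extends to $\cY$ by normality. It is equivariant and $F[\tau]$-multilinear. Thus, if $s_i\in\Lambda\cap\cF^{\lambda_i}$, then $W(s_1,\dots,s_M)$ lies in $\Lambda\cap\cF^{\sum\lambda_i}$, and its class is the Wronskian on $X_0$ of the classes of the $s_i$. So $\Lambda^0$ is closed under Wronskians.

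For the finiteness condition, choose homogeneous elements $y_i\in R$ of positive degree whose initial terms generate $\operatorname{gr}_\cF R$. Then $\cF^\lambda$ is spanned by the monomials in the $y_i$ of weight at least $\lambda$. Take a monic Gr\"obner basis of the relations, for an order in which monomials of smaller weight lead within each degree. Reduction never lowers the weight, so the standard monomials form a basis adapted to $\cF$.

On the finitely many monomials in the Gr\"obner basis, the order is induced by positive integer weights $b_i$. Replacing $y_i$ by $a^{b_i}y_i$, for a sufficiently divisible integer $a$, makes the coefficients of the monic relations integral. A further rescaling according to degree leaves the relations unchanged and ensures $\Lambda\subset\cO_F[y]$. This algebra is free on the standard monomials. Hence $\Lambda^0$ lies in the $\cO_F$-algebra generated by the initial terms of the $y_i$.

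\emph{Step 2: $Z(H^0_k)\geq Z(H_k)$.}
Take an orthonormal basis $(s_i)$ adapted to $\cF$, with weights $\lambda_i$. The sections $\tau^{-\lambda_i}s_i$ generate $-kK_{\cY/\mathbb A^1}$ and restrict to an orthonormal basis for $H^0_k$. Let $Z(\tau)$ be the integral of $(\sum|\tau^{-\lambda_i}s_i|^2)^{-1/k}$ over the fiber above $\tau$. By Berndtsson's theorem, $-\log Z(\tau)$ is convex in $\log|\tau|$. A convex function with a finite limit at $-\infty$ is non-decreasing. So it suffices to show that $Z$ is continuous at $0$.

By inversion of adjunction, $(\cY,X_0)$ is plt. In a chart on a log resolution we have $\tau=\prod\zeta_i^{b_i}$, and the fiber measure is a continuous function times
\[
\prod|\zeta_i|^{2a_i}\,\big|d\log\zeta_0\wedge\dots\wedge d\log\zeta_n/d\log\tau\big|^2.
\]
Here $a_i>0$, except for the coordinate defining the strict transform of $X_0$, for which $a_i=0$ and $b_i=1$. If that coordinate is present, parametrize the fibers by the remaining coordinates and use dominated convergence. Otherwise the contribution of the chart is $O(|\tau|^\epsilon)$ for some $\epsilon>0$. This proves continuity.

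\emph{Step 3: the grading.}
Apply the construction successively to the product configurations of $X_0$ given by a basis of the cocharacters of $T$. Each application preserves the gradings already obtained.
\end{proof}

\section{Arrangement varieties and K-semistability}\label{sec:arr}

\subsection{The anti-canonical ring}

The following definition is adapted from \cite{hhw}. We do not require the hyperplanes to be in general position.

\begin{defn}\label{def:arr}
A normal projective variety $X$ over an algebraically closed field is an \emph{arrangement variety} if it has an effective action of a torus $T=\mathbb G_m^r$, with rational quotient $X\dashrightarrow\PP^d$, $d=n-r$, such that:
\begin{enumerate}
\item each invariant prime divisor of $X$ dominates $\PP^d$ or a hypersurface in $\PP^d$;
\item each irreducible hypersurface of degree at least two is dominated by exactly one prime divisor, which has multiplicity one in its pull-back.
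\end{enumerate}
\end{defn}

If $X$ is Fano and $r=n-1$, the quotient is a rational curve and both conditions are automatic. In the toric case we pass to a subtorus, so we may always assume that $d\geq1$.

In Sections \ref{sec:arr}--\ref{sec:arch}, $X$ is a K-semistable Fano arrangement variety, and $F$ is large enough for all the data to be defined over it. Its function field is $F(\PP^d)(z_1,\dots,z_r)$, where $z^m$ has weight $m\in\Z^r$. Let $x_0,\dots,x_d$ be homogeneous coordinates and $y_i=x_i/x_0$. We identify rational sections of $-kK_X$ with elements of $F(x,z)$ that are homogeneous of degree $k(d+1)$ in $x$, through
\begin{equation}\label{eq:frame}
x_0^{d+1}\longleftrightarrow\partial_{y_1}\wedge\dots\wedge\partial_{y_d}\wedge z_1\partial_{z_1}\wedge\dots\wedge z_r\partial_{z_r}.
\end{equation}
This identification is unaffected by a change of the coordinates $x$ of determinant one.

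Denote log discrepancies by $A$. A prime divisor $Y$ over $\PP^d$, an integer $e\geq0$ and a vector $\xi\in\Z^r$ define an invariant valuation
\[
v\Big(\sum f_mz^m\Big)=\min_m\big(e\ord_Yf_m+\langle\xi,m\rangle\big).
\]
Every invariant prime divisor $E$ of $X$ arises in this way, from data $(Y_E,e_E,\xi_E)$. On a rational section $gz^m$ of $-kK_X$ we have
\begin{equation}\label{eq:val}
v(gz^m)=e\ord_Yg+\langle\xi,m\rangle+k\big(A_X(v)-eA_{\PP^d}(Y)\big).
\end{equation}
Indeed, let $t_1,\dots,t_d$ be local coordinates with $Y=\{t_1=0\}$. Then $v$ is monomial in $(t_1,z)$, so the form $d\log t_1\wedge dt_2\wedge\dots\wedge dt_d\wedge d\log z$ has a logarithmic pole along $v$. Its inverse therefore has value $A_X(v)$. In the same way, its factor from $\PP^d$ has order $A_{\PP^d}(Y)$ along $Y$.

Every hyperplane is dominated by a divisor of $X$, since otherwise a non-constant rational function would have no zeros. For an irreducible hypersurface $Y$, define a convex function on $\R^r$ by
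\[
c_Y(u):=\max_{E\text{ dominating }Y}\Big(1-\frac{1+\langle\xi_E,u\rangle}{e_E}\Big).
\]
Then $c_Y(0)\geq0$, and $c_Y=0$ for all but finitely many $Y$. By condition (2) we can multiply the $z_l$ by rational functions on $\PP^d$ so that $c_Y=0$ whenever $\deg Y\geq2$.

Choose a finite set of pairwise non-proportional linear forms $\ell_i$ over $\cO_F$, containing $x_0,\dots,x_d$ and an equation of each $Y$ with $c_Y\ne0$. Write $c_i$ for the corresponding functions, and set
\[
D(u):=d+1-\sum_ic_i(u),\qquad
\Delta:=\{u:\ D(u)\geq0,\ \langle\xi_E,u\rangle\geq-1\text{ whenever }e_E=0\}.
\]
By \eqref{eq:val}, the weights of $R_k$ lie in $k\Delta$, and for $m\in k\Delta$ the weight space is
\begin{equation}\label{eq:weight}
R_{k,m}=z^m\prod_i\ell_i^{a_{i,m}}\cdot F[x]_{j_m},\qquad
a_{i,m}:=\lceil kc_i(m/k)\rceil,\quad j_m:=k(d+1)-\sum_ia_{i,m}.
\end{equation}
Denote its dimension by $N_{k,m}$. Since $-K_X$ is ample, $\Delta$ is a polytope with non-empty interior, on which $D>0$. By convergence of Riemann sums,
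\[
\nu_k:=\frac1{N_k}\sum_mN_{k,m}\,\delta_{m/k}\longrightarrow\nu:=\frac{D(u)^d}{d!\vol(X)}1_\Delta\,du.
\]
Define $\omega_i:=\int c_i\,d\nu$ and $\bar D:=\int D\,d\nu=(d+1)\beta$.

\subsection{Consequences of K-semistability}

Let $I$ range over the sets of indices for which $(\ell_i)_{i\in I}$ is a basis of the linear forms, and denote the determinant of this basis by $[I]\in F^*$.

\begin{lem}\label{lem:kss}
The barycenter of $\nu$ is $0$, we have $0\leq c_i(0)\leq\omega_i$ and $0<\beta\leq1$, and there is a probability vector $(p_I)$ such that
\begin{equation}\label{eq:matroid}
\omega_i=(1-\beta)\sum_{I\ni i}p_I.
\end{equation}
\end{lem}

\begin{proof}
K-semistability means that $S(v)\leq A_X(v)$ for all divisorial $v$, where $S(v)$ is the limit of the mean of $v/k$ over a basis of $R_k$ adapted to $v$ \cite{fu2,li,bj}. For $e=0$, formula \eqref{eq:val} gives $\int\langle\xi,u\rangle\,d\nu\leq0$ for all $\xi$. So $\nu$ is centered, and Jensen's inequality gives $\omega_i\geq c_i(0)\geq0$. Since $\sum\omega_i=(d+1)(1-\beta)$, we get $\beta\leq1$.

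Next take $e=1$, $\xi=0$, and let $Y$ be obtained by blowing up a linear subspace $\Pi$ of codimension $c$. The mean order along $\Pi$ of an adapted basis of $F[x]_j$ is $jc/(d+1)$. Hence
\[
\sum_{\ell_i|_\Pi=0}\omega_i\leq c(1-\beta).
\]
By Edmonds' theorem \cite{ed}, the convex hull of the indicator vectors of the bases of a matroid consists of the non-negative vectors whose sum over each flat is at most its rank, with equality for the whole set. This gives \eqref{eq:matroid}.
\end{proof}

\subsection{Local terms}

Fix a $T$-graded metrized Wronskian order on $X$. At a place $w$, choose a basis of each non-zero $R_{k,m}$ which generates the local lattice or is orthonormal. By \eqref{eq:weight} it corresponds to a basis $g_m=(g_{m,\alpha})_\alpha$ of the forms of degree $j_m$. Let $\det g_m$ be its determinant relative to the monomials, and set
\[
E_{w,k}:=\frac1{kN_k}\sum_m\log|\det g_m|_w,\qquad
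B_w:=(1-\beta)\sum_Ip_I\log|[I]|_w.
\]
The definition of the degree and the product formula give
\begin{equation}\label{eq:global}
\frac{\widehat{\deg}(\Lambda_k,H_k)}{kN_k}=\sum_wn_wE_{w,k},\qquad\sum_wn_wB_w=0.
\end{equation}
Replacing $F[x]$ by $\cO_F[x]$ in \eqref{eq:weight} defines a subring of $R$, since the exponents $a_{i,m}$ are subadditive in $(k,m)$. By the finiteness condition on $\Lambda$, this subring contains $a^k\Lambda_k$ for a fixed integer $a\neq0$. Hence, outside a finite set of places independent of $k$,
\begin{equation}\label{eq:good}
E_{w,k}\leq0=B_w.
\end{equation}

\section{The finite places and Hadamard's inequality}

Fix a finite place $w$. Extend scalars to the completed algebraic closure $C$ of $F_w$, and replace $\Lambda$ by $\Lambda\otimes\cO_C$.

\begin{prop}\label{prop:point}
There are a valued extension $L$ of $C$ and a point $P=(x,z)$ in $L^{d+1}\times(L^*)^r$, with all $\ell_i(x)\neq0$, such that $|s(P)|\leq1$ for all $s\in\Lambda$ and
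\begin{equation}\label{eq:hadamard}
|\det g|\leq\prod_\alpha|g_\alpha(x)|
\end{equation}
for every $j\geq0$ and every basis $g=(g_\alpha)$ of $C[x]_j$.
\end{prop}

\begin{proof}
Give $R$ the submultiplicative norm with unit ball $\Lambda$. Let $\mathcal M$ be the compact space of bounded multiplicative seminorms on $R$. For a non-empty closed set $Z\subset\mathcal M$, set $\rho_Z(s):=\max_Z|s|$. By \cite[Thm.~1.3.1]{berk},
\[
\rho_{\mathcal M}(s)=\lim_a\|s^a\|^{1/a}.
\]
The Gauss norm of $C(x,z)$ grows at most exponentially on $\Lambda_k$, so $\rho_{\mathcal M}(s)>0$ for homogeneous $s\neq0$.

Since $D(0)>0$, there is a homogeneous element $h_0=\prod\ell_i^{a_i}\in R_{k_0}$ with $a_i>k_0c_i(0)$ for all $i$. By \eqref{eq:weight}, $R[h_0^{-1}]$ is the part of $C[x,z^{\pm1},\ell_i^{-1}]$ of degree divisible by $d+1$. Thus a point of $\mathcal M$ with $|h_0|\neq0$ is given by evaluation at a point $P=(x,z)$ over an algebraically closed valued field $L$, with all $\ell_i(x)$ and $z_l$ non-zero.

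Consider data of the following kind. Let $g_1,\dots,g_N$ be a basis of $C[x]_j$, with $j\geq1$. Let $u\in C[x,z^{\pm1},\ell_i^{-1}]$ and $v_0\in h_0R$ be non-zero and homogeneous, such that $u^N\in R$ and all the elements
\[
u_i:=ug_i\quad(1\leq i\leq N),\qquad v_0,\qquad v_l:=v_0z_l\quad(1\leq l\leq r)
\]
lie in the same space $R_k$. Let $b$ be the integer $(n+1)jN/(d+1)$. Call $Z$ \emph{admissible} if, for all such data,
\begin{equation}\label{eq:admissible}
|\det g|\ \rho_Z\Big(u^N\prod_{l=0}^rv_l^b\Big)\leq\prod_{i=1}^N\rho_Z(u_i)\prod_{l=0}^r\rho_Z(v_l)^b.
\end{equation}

\emph{Step 1: $\mathcal M$ is admissible.}
The inequality is unaffected if each $g_i$ and each $v_l$ is multiplied by a constant. As $|C^*|$ is dense in $\R_{>0}$, it suffices to assume that all $u_i$ and $v_l$ have spectral radius less than one, and to show at each point $P$ of $\mathcal M$ that
\begin{equation}\label{eq:atP}
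|\det g|\,|u^N(P)|\,\sigma^b\leq1,\qquad\sigma:=\prod_{l=0}^r|v_l(P)|.
\end{equation}
We may assume that the left hand side is non-zero, so that $P=(x,z)$ is as above.

After a change of coordinates in $SL_{d+1}(L)$, which preserves $\det g$, we have $x=(1,0,\dots,0)$. Expand sections at $P$ in the coordinates $y_i=x_i/x_0$ and $t_l=z_l/z_l(P)-1$. The frame \eqref{eq:frame} agrees at $P$ with the coordinate frame. Fix a graded monomial order, and call the least term of a power series its leading term.

Gaussian elimination over $\cO_L$ gives $\cO_L$-linear combinations $\tilde u_\alpha$ of the $u_i$, indexed by $\alpha\in\N^d$ with $|\alpha|\leq j$, whose leading terms are $\lambda_\alpha y^\alpha$, with
\[
\prod_\alpha|\lambda_\alpha|=|\det g|\,|u^N(P)|.
\]
The $\cO_L$-linear combination $\tilde v_l:=v_0(P)v_l-v_l(P)v_0$ has leading term $v_0(P)v_l(P)t_l$.

Let $Q$ be large. For each $(\gamma,m)\in\N^d\times\N^r$ with $|\gamma|+|m|\leq Q$, put $q=Q-|m|$. Choose a decomposition $\gamma=\alpha_1+\dots+\alpha_{\lceil q/j\rceil}$ with $|\alpha_i|\leq j$, and form
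\[
s_{\gamma,m}:=v_0^{\,q-\lceil q/j\rceil}\prod_i\tilde u_{\alpha_i}\prod_l\tilde v_l^{\,m_l}.
\]
This product has $Q$ factors. Its leading monomial is $y^\gamma t^m$, with a coefficient of absolute value at least $\sigma^Q\prod_i|\lambda_{\alpha_i}|$.

The matrix of $Q$-jets of the $s_{\gamma,m}$ is triangular. So their Wronskian at $P$ is, up to sign, the product of their leading coefficients. On the other hand, for large $Q$ every monomial of length $Q$ in the $u_i$ and $v_l$ lies in $\Lambda$. As $\Lambda$ is closed under Wronskians, multilinearity shows that this Wronskian has absolute value at most one. Hence, for any choice of decompositions,
\begin{equation}\label{eq:mean}
Q\log\sigma+\operatorname*{mean}_{(\gamma,m)}\ \sum_i\log|\lambda_{\alpha_i}|\leq0.
\end{equation}

We choose the decompositions at random. Form a word of length $q$ with $\gamma_i$ letters $i$ for $1\leq i\leq d$, and with the remaining letters equal to $0$. Order the letters at random and cut the word into blocks of length $j$, the last one possibly shorter. Let $\alpha_i$ count the non-zero letters in the $i$th block.

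Fix $m$ and let $\gamma$ be uniformly distributed. By Dirichlet's integral, the word can equally be sampled by choosing a probability vector uniformly in the $d$-simplex and then drawing the letters independently. Therefore each complete block has uniformly distributed $\alpha_i$. The mean of $q$ is $Q(d+1)/(n+1)$. So the expectation of \eqref{eq:mean} reads
\[
Q\log\sigma+\frac Qb\sum_\alpha\log|\lambda_\alpha|\leq O(1).
\]
Letting $Q\to\infty$ proves \eqref{eq:atP}.

\emph{Step 2: localization.}
We adapt Berkovich's proof that the spectrum is non-empty. Let $Z$ be admissible and let $h$ be homogeneous with $\rho_Z(h)>0$. Denote by $Z_h$ the subset of $Z$ where $|h|$ is maximal. By compactness,
\[
\rho_{Z_h}(s)=\lim_{a\to\infty}\rho_Z(h^as)/\rho_Z(h)^a.
\]
Apply \eqref{eq:admissible} to $h^au$ and $h^av_0$. Both sides contain $h$ to the same total power, so $Z_h$ is admissible. By compactness again, the intersection of a chain of admissible sets is admissible. Zorn's lemma thus gives a minimal admissible subset $Z$ of $\mathcal M_{h_0}$. By minimality, $|h|$ is constant on $Z$ for every homogeneous $h$.

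Take $P\in Z$, so that $h_0(P)\neq0$. Apply \eqref{eq:admissible} with $u=h_0^a/x_0^j$ and $v_0=h_0^a$, for large $a$. The non-zero numbers $|u(P)|$ and $|v_l(P)|$ cancel, leaving \eqref{eq:hadamard}. The case $j=0$ is trivial.
\end{proof}

\begin{prop}\label{prop:finite}
At each finite place, $\limsup_kE_{w,k}\leq-B_w$.
\end{prop}

\begin{proof}
Take $P$ as above. The sections $z^m\prod\ell_i^{a_{i,m}}g_{m,\alpha}$ lie in $\Lambda$, so \eqref{eq:hadamard} gives
\[
\log|\det g_m|\leq-N_{k,m}\Big(\log|z^m|+\sum_ia_{i,m}\log|\ell_i(x)|\Big).
\]
Sum over $m$, divide by $kN_k$ and use Lemma \ref{lem:kss}:
\[
\limsup_kE_{w,k}\leq-\sum_i\omega_i\log|\ell_i(x)|=-(1-\beta)\sum_Ip_I\log\prod_{i\in I}|\ell_i(x)|.
\]
By \eqref{eq:hadamard} with $j=1$, the last product is at least $|[I]|$.
\end{proof}

\section{The Archimedean places and the quantized Ding functional}\label{sec:arch}

Fix an Archimedean place $w$. Up to a term $k^{-1}\log N_k$, the quantized Ding functional of \cite{be1} is $-2E_{w,k}-\log Z(H_k)$.

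\begin{prop}\label{prop:arch}
At each Archimedean place,
\[
\limsup_k2E_{w,k}\leq\log\frac{(2\pi^2)^n}{\vol(X)}-2B_w.
\]
\end{prop}

\subsection{The Santal\'o inequality}

Let $f$ be a convex function on $\R^r$ with $0<\int e^{-f}<\infty$, and let $f^*$ be its Legendre transform. If $e^{-f}$ has barycenter $0$, then $\int e^{-f}\int e^{-f^*}\leq(2\pi)^r$ \cite{akm,le}.

Let $\eta$ be a centered probability measure with a bounded, compactly supported density $\varrho$, and set $\ent(\eta):=-\int\varrho\log\varrho$. Jensen's inequality gives $\log\int e^{-f^*}\geq\ent(\eta)-\int f^*d\eta$. Hence
\begin{equation}\label{eq:entropy}
\log\int e^{-f}\leq r\log2\pi-\ent(\eta)+\int f^*d\eta.
\end{equation}
Neither side changes when $f$ is translated. So \eqref{eq:entropy} holds without any condition on the barycenter of $e^{-f}$.

Represent points of $\PP^d$ by unit vectors $x$, and let $dV$ be the measure with Lebesgue density $(1+|y|^2)^{-d-1}$ in the affine chart.

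\begin{lem}\label{lem:base}
Let $g$ be a basis of $\C[x]_j$ with $j\geq1$ and $|\det g|=1$, and let $\psi=j^{-1}\log\sum|g_\alpha|^2$. Then, for each $I$,
\[
\log\int e^{-\bar D\psi}\prod_{i\in I}|\ell_i|^{-2(1-\beta)}dV
\leq d\log2\pi^2-\log\frac{\bar D^d}{d!}-2(1-\beta)\log|[I]|.
\]
\end{lem}

\begin{proof}
The measure being integrated is that of a singular metric on $-K_{\PP^d}$, so it transforms naturally under $SL_{d+1}$. After scaling the forms and changing coordinates, we may assume that $(\ell_i)_{i\in I}=(x_0,\dots,x_d)$.

Choose a diagonal one-parameter subgroup of $SL_{d+1}$ with distinct weights $e_\alpha$ on the monomials of degree $j$. After a unitary change of basis, $g_\alpha$ is $\lambda_\alpha x^\alpha$ plus terms of higher weight, and $\prod|\lambda_\alpha|=1$. Replace $g_\alpha$ by $\tau^{-e_\alpha}g_\alpha$. By Berndtsson's theorem, minus the logarithm of the integral is convex in $\log|\tau|$. The substitution $x\mapsto\tau\cdot x$ shows that, as $\tau\to0$, the integral converges to the one for the basis $(\lambda_\alpha x^\alpha)$. As before, it suffices to bound this limit.

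In the coordinates $\xi_i=\log|y_i|^2$, the limit equals $\pi^d\int_{\R^d}e^{-f}$, where
\[
f(\xi)=\frac{\bar D}j\log\sum_{|\alpha|\leq j}|\lambda_\alpha|^2e^{\langle\alpha,\xi\rangle}-\beta\langle\mathbf 1,\xi\rangle.
\]
Thus $f^*(\bar D\alpha/j-\beta\mathbf 1)\leq-(\bar D/j)\log|\lambda_\alpha|^2$.

Let $p$ be uniform in the standard simplex, and let $\alpha$ be multinomial with parameters $(j,p)$. Then $\alpha$ is uniformly distributed, with conditional mean $jp$. The law $\eta$ of $\bar Dp-\beta\mathbf 1$ is centered and has entropy $\log(\bar D^d/d!)$. Jensen's inequality gives $\int f^*d\eta\leq0$. Now apply \eqref{eq:entropy}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:arch}}

For $x$ outside the hyperplanes $\{\ell_i=0\}$, define a convex function on $\R^r$, depending on $k$, by
\[
f_x(\xi):=\frac1k\log\sum_me^{\langle m,\xi\rangle}\prod_i|\ell_i(x)|^{2a_{i,m}}\sum_\alpha|g_{m,\alpha}(x)|^2.
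\]
Integrating along the orbits of $T$ gives
\begin{equation}\label{eq:fubini}
1\leq Z(H_k)=\pi^r\int_{\PP^d}\int_{\R^r}e^{-f_x}\,d\xi\,dV.
\end{equation}

\emph{Step 1: bounds on $f_x^*$.}
For $j_m\geq1$, let $\psi_m$ be the function of Lemma \ref{lem:base} for the basis $g_m$ multiplied by $|\det g_m|^{-1/N_{k,m}}$. Bound $f_x^*(m/k)$ by keeping only the $m$th term in $f_x$. Averaging over $m$ gives
\begin{equation}\label{eq:legendre}
-\int f_x^*\,d\nu_k\geq2E_{w,k}+\sum_i\omega_{i,k}\log|\ell_i(x)|^2+\bar D_k\sum_mq_m\psi_m(x).
\end{equation}
Here $\omega_{i,k}$ and $\bar D_k$ are the $\nu_k$-means of $a_{i,m}/k$ and $j_m/k$, and $(q_m)$ is the probability vector proportional to $N_{k,m}j_m$. In particular $\omega_{i,k}\to\omega_i$ and $\bar D_k\to\bar D$.

Let $u$ be a rational interior point of $\Delta$. Apply tameness to the powers of the sections $z^{k_0u}x_l^{k_0D(u)}\prod\ell_i^{k_0c_i(u)}$, $0\leq l\leq d$, for a fixed divisible $k_0$. This gives
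\[
e^{f_x^*(u)}\leq C_u\prod_i|\ell_i(x)|^{-2c_i(u)},
\]
uniformly in $k$ and $x$. By \eqref{eq:matroid} and H\"older's inequality, $\prod|\ell_i|^{-2\omega_i}$ lies in $L^p(dV)$ for some $p>1$. Recall that $c_i(0)\leq\omega_i$. Use the last estimate at the vertices of a small simplex around $0$. By convexity, we get a neighborhood $U$ of $0$ and a function $\Theta\geq1$, lying in $L^p(dV)$ for some $p>1$, such that
\[
f_x^*\leq\log\Theta(x)\quad\text{on }U.
\]
Both $U$ and $\Theta$ are independent of $k$.

\emph{Step 2: integration over the orbits.}
The measure $\nu_k$ is discrete, and its barycenter $b_k$ only tends to $0$. We correct both defects. Let $V_k$ have law $\nu_k$, and let $Y$ be independent of it and uniform on a fixed ball centered at $0$ and relatively compact in $U$. Fix a small $\epsilon>0$, and let $\eta_k$ be the law of
\[
(1-\epsilon)V_k+\epsilon\Big(Y-\frac{1-\epsilon}\epsilon b_k\Big).
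\]
It is centered, and the vector in parentheses lies in $U$ for large $k$.

The densities of the $\eta_k$ are uniformly bounded, have supports in a fixed compact set, and converge pointwise. Adding an independent variable does not decrease entropy. Hence
\[
\lim_k\ent(\eta_k)\geq\ent(\nu)+r\log(1-\epsilon).
\]
By \eqref{eq:entropy} and the convexity of $f_x^*$,
\begin{equation}\label{eq:orbit}
\log\int e^{-f_x}\leq r\log2\pi-\ent(\nu)+(1-\epsilon)\int f_x^*\,d\nu_k+\epsilon\log\Theta(x)+O(\epsilon)+o(1).
\end{equation}
The error terms are independent of $x$, and $o(1)$ refers to $k\to\infty$ with $\epsilon$ fixed.

\emph{Step 3: integration over the quotient.}
Set $\Psi_k:=\sum\omega_i\log|\ell_i|^2+\bar D\sum q_m\psi_m$. By \eqref{eq:matroid}, H\"older's inequality with the weights $p_Iq_m$ and Lemma \ref{lem:base} give
\begin{equation}\label{eq:quotient}
\log\int e^{-\Psi_k}dV\leq d\log2\pi^2-\log\frac{\bar D^d}{d!}-2B_w.
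\end{equation}
Define $\epsilon_k\to\epsilon$ by $(1-\epsilon_k)\bar D=(1-\epsilon)\bar D_k$. Combining \eqref{eq:fubini}, \eqref{eq:legendre} and \eqref{eq:orbit} yields
\[
2(1-\epsilon)E_{w,k}\leq r\log2\pi^2-\ent(\nu)+\log\int e^{-(1-\epsilon_k)\Psi_k}\Theta^\epsilon\prod_i|\ell_i|^{\delta_{i,k}}dV+O(\epsilon)+o(1),
\]
where $\delta_{i,k}\to0$. By H\"older's inequality, the integral is at most
\[
\Big(\int e^{-\Psi_k}dV\Big)^{1-\epsilon_k}\Big(\int\Theta^{\epsilon/\epsilon_k}\prod_i|\ell_i|^{\delta_{i,k}/\epsilon_k}dV\Big)^{\epsilon_k}.
\]
The last integral tends to $\int\Theta\,dV$, since $\Theta\in L^p$ with $p>1$. Insert \eqref{eq:quotient}, and let first $k\to\infty$ and then $\epsilon\to0$. This gives
\[
\limsup_k2E_{w,k}\leq n\log2\pi^2-\ent(\nu)-\log\frac{\bar D^d}{d!}-2B_w.
\]
Finally, the concavity of the logarithm gives
\[
\ent(\nu)=\log\vol(X)-\int\log\frac{D^d}{d!}\,d\nu\geq\log\vol(X)-\log\frac{\bar D^d}{d!},
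\]
which proves the proposition.\qed

\section{The height inequalities}

\subsection{Proof of Theorem \ref{thm:santalo}}

Let $X_0$ be the central fiber of the given test configuration, so that $\vol(X_0)=\vol(X)$. Lemma \ref{lem:order} and Proposition \ref{prop:deg} give a $T$-graded metrized Wronskian order on $X_0$ whose slope $\mu$ satisfies $h(\cX,\phi)/(n+1)!\leq\vol(X)\mu$.

By \eqref{eq:good}, all but finitely many places contribute non-positively to \eqref{eq:global}. Apply Propositions \ref{prop:finite} and \ref{prop:arch} at the remaining places. The numbers $n_w$ sum to one over the Archimedean places, and $\sum n_wB_w=0$. Hence $2\mu\leq\log\big((2\pi^2)^n/\vol(X)\big)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

First let $X_{\bar F}\simeq\PP^n$. After extending $F$, the space $R_k$ consists of the forms of degree $Q=k(n+1)$. The Wronskian of a basis of $R_k$ is its determinant relative to the monomials. By Lemma \ref{lem:order}, this determinant lies in $\Lambda_0=\cO_F$ for sections coming from $\cX$. So, by the Hilbert--Samuel theorem, $h(\cX,\phi)$ is at most the height of $\PP^n_{\cO_F}$ with the same metrics. For a fixed model, the volume-normalized height is maximized by K\"ahler--Einstein metrics, since they minimize the Ding functional \cite{bern,ab1}. This proves \eqref{eq:conj} in this case.

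Now let $X_{\bar F}\not\simeq\PP^n$, so that $n\geq2$. Since $\PP^n$ is rigid, the K-semistable variety $X_0$ is not $\PP^n$ either. We claim that
\[
(-K_X)^n=(-K_{X_0})^n\leq2n^n.
\]
If $X_0$ is non-singular, this is \cite[Thm.~1.1]{lm}. The same theorem applies if $X$ is non-singular, since K-semistability is an open condition \cite{blx}. Otherwise take a singular point $p$ of $X_0$. Its normalized volume satisfies $\widehat{\vol}(p)\leq2(n-1)^n$, by \cite{lx} for $n\leq3$ and by \cite{odp} in general. Liu's inequality \cite{liu} states that $(-K_{X_0})^n\leq(1+1/n)^n\,\widehat{\vol}(p)$, which proves the claim.

Set $v_n:=2n^n/n!$. The function $v\mapsto v\log((2\pi^2)^n/v)$ is increasing on $(0,v_n]$. By Theorem \ref{thm:santalo}, it therefore remains to check, as in \cite[Lemma 3.8]{ab1}, that
\[
2(1+1/n)^{-n}\big(n\log2\pi^2-\log v_n\big)<\kappa_n.
\]
For $n=2,3,4,5$ the left hand side is less than $4.08$, $5.70$, $7.27$, $8.82$, while $\kappa_n$ exceeds $4.09$, $5.97$, $7.81$, $9.63$. For $n\geq6$ we have $2(1+1/n)^{-n}<0.8$, $\log v_n>n-\frac12\log n-0.31$ and $\sum_{i\leq n}1/i>\log n+0.577$. Thus the left hand side is less than
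\[
1.59\,n+0.4\log n+0.25<1.72\,n+0.5\log n-0.43<\kappa_n.
\]
This proves \eqref{eq:conj}, with strict inequality. The last assertion of the theorem follows, since the K-polystable degeneration is the central fiber of a special test configuration \cite{lwx}.\qed

\end{document}
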